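\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\Box$\par\medskip}
\title{Decomposition of the Green current along itineraries for polynomial mappings in $\C^2$, without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial mapping of $\C^2$ with indeterminacy points, for which the line at infinity is attracting and is not contracted to a point. With no hypothesis on the dynamics on this line, we decompose the Green current near infinity into closed currents which shadow the itineraries of a Markov chain. We then prove that pieces following their itineraries exactly exist if and only if an explicit $\log\log$ series converges. It converges for algebraic parameters and outside a pluripolar set. It diverges for some quadratic maps and for some maps which are hyperbolic at infinity.
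\end{abstract}

\noindent\textbf{MSC:} 37F10, 32U40, 37B10\\
\noindent\textbf{Keywords:} Green current, indeterminacy point, subshift, small divisors.

\section{Introduction}

This paper is about polynomial mappings $f$ of $\C^2$ which have indeterminacy points on the line at infinity $L_\infty$, induce a non constant rational map $f_\infty$ on that line, and expand large norms by a definite factor. As in \cite{Vi}, this class is called $\mathcal G$. Let $I$ be the indeterminacy set and $E=\bigcup_{n\geq0}f_\infty^{-n}(I)$. An orbit near $L_\infty$ follows $f_\infty$ until it passes close to $I$, and it may then restart near any point of $L_\infty$. This suggests coding orbits by sequences in $E$, called itineraries. We ask whether the Green current $T$ splits accordingly into closed currents.

Dinh, Dujardin and Sibony \cite{DDS} obtained such a splitting, over a full shift, in the case where $L_\infty$ is contracted to a point. When there is no indeterminacy point, Bedford and Jonsson \cite{BJ} described $T$ by stable disks, whose size need not be uniform unless $f_\infty$ is hyperbolic. A local analogue at superattracting points was recently given by Dujardin, Favre and Ruggiero \cite{DFR}, under an assumption on the critical set.

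For the class $\mathcal G$, the closest result is due to Vigny \cite[Theorem 3.5]{Vi}. He introduced a subshift $\Sigma\subset E^{\mathbb N}$ with a Markov measure $\nu$ and proved that $T=\int T_\alpha\,d\nu(\alpha)$ near $L_\infty$ under three hypotheses: $f_\infty$ is hyperbolic, $I$ lies in its Fatou set, and no point of $I$ is periodic. When $f_\infty$ is hyperbolic and $I$ meets its Julia set, he sketched a weaker decomposition, which depends on a finite cover and is not indexed by itineraries.

We treat the whole class $\mathcal G$. Theorem \ref{main} gives a decomposition $T=\int T_\alpha\,d\nu(\alpha)$ on a fixed neighborhood of $L_\infty$ without any of the three hypotheses. The pieces are limits of pull-backs, two of them are equal or disjoint in $\C^2$, and the orbits in $\supp T_\alpha$ approach $\alpha$ exponentially fast. Vigny's theorem is a special case (Corollary \ref{uniform}).

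In general a piece may contain several itineraries which are very close to one another. One would like to separate them, if necessary in a neighborhood of $L_\infty$ depending on $\alpha$. Theorem \ref{exact} shows that this is possible \emph{if and only if}
\begin{equation}\label{star}
\sum_{q\in E}\lambda_q\,\log\log\frac{e}{s(q)}<\infty. \tag{$\star$}
\end{equation}
Here $\sum\lambda_q\delta_q$ is the trace of $T$ on $L_\infty$, and $s(q)$ is the least distance between two points of $I\cup f_\infty^{-1}(q)$. The condition holds when $f_\infty$ and $I$ are defined over $\overline{\mathbb Q}$, and outside a pluripolar set of parameters. It can fail, even when $f_\infty$ is hyperbolic. So the literal extension of Vigny's theorem to $\mathcal G$ is false, and the grouping of itineraries in Theorem \ref{main} cannot be avoided.

We replace the bidisks of \cite{DDS,Vi} by cusps, whose preimages are controlled uniformly on $L_\infty$. From these two papers we keep the use of canonical potentials and of Lebesgue negligible limit sets to prove convergence. The necessity of \eqref{star} comes from an energy estimate for closed currents dominated by $T$, based on the positivity of Deligne's pairing \cite{De}.

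Section 2 contains the facts on currents and on $\mathcal G$ that we need. In Section 3 we recall the subshift, group its words into clusters, prove the two theorems, and end with criteria and examples.

\section{Currents and polynomial maps near infinity}

\subsection{Vertical currents}\label{vertical}

We write $x=(z,w)$, use the euclidean norm, and normalize $dd^c\log|z|=[z=0]$. Put $U_R=\{\|x\|>R\}$ and $N_R=U_R\cup L_\infty$. Let $\pi:N_R\to L_\infty$ be the projection from the origin and $\omega$ the Fubini--Study form of mass $1$ on $L_\infty$. For $q\in L_\infty$, let $L_q$ be the line through $0$ and $q$, and $\ell_q$ a linear form of norm $1$ vanishing on it. The chordal distance on $L_\infty$ is given by $\dist(\pi(x),q)=|\ell_q(x)|/\|x\|\leq1$.

Since $\pi$ is a homotopy equivalence, a positive closed $(1,1)$-current $S$ on $N_R$ is cohomologous to $m(S)\pi^*\omega$ for a number $m(S)$, its \emph{slice mass}. If $\phi:\PP^1\to N_R$ is holomorphic and its image is not contained in $\supp S$, then
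\begin{equation}\label{degree}
\int\phi^*S=m(S)\deg(\pi\circ\phi).
\end{equation}

\begin{definition}
A positive closed $(1,1)$-current on $U_R$ is \emph{vertical} if its support has only finitely many limit points on $L_\infty$. These points are its \emph{ends}.
\end{definition}

Positive closed $(1,1)$-currents on a surface extend across isolated points \cite{Ha}. So a vertical current extends to $N_R$ and has a slice mass.

If $\ell$ is a linear form of norm $1$, the measure $S\wedge\frac i2d\ell\wedge d\bar\ell$ on $\{|\ell|>R\}$ is the integral of the slices of $S$ by the lines $\ell=t$. Every point of $U_R$ has a neighborhood on which $|\ell|>R$ for an open set of such $\ell$, and the corresponding forms $i\,d\ell\wedge d\bar\ell$ span the constant $(1,1)$-forms. Hence the currents of slice mass $1$ have locally uniformly bounded mass on $U_R$. Moreover, a sequence of them converges if, for all but finitely many directions, its slices by almost every line of that direction in $U_R$ converge.

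Let $0<\eps<\eps'<1$; their values are fixed in the next subsection. We define two \emph{cusps} at $q\in L_\infty$:
\[
V_q=\{x\in U_1:\ \dist(\pi(x),q)\leq\|x\|^{-\eps}\},\qquad
V'_q=\{x\in U_1:\ \dist(\pi(x),q)\leq\|x\|^{-\eps'}\}.
\]
Let $\VV(q,\rho)$ be the set of vertical currents on $U_\rho$ of slice mass $1$ supported in $V'_q$. It contains $[L_q]$. The next lemma says that harmonic functions can hardly distinguish its elements.

\begin{lemma}\label{sweep}
Let $\rho$ be large and $S\in\VV(q,\rho)$. Let $\phi:\C\to\C^2$ be holomorphic, and let $F$ be a compact, relatively open subset of $\phi^{-1}(V_q)$ on which $\|\phi\|\geq2\rho$. Let $k$ be the number of zeros of $\ell_q\circ\phi$ in $F$, with multiplicity. Then, for $h$ harmonic near $F$,
\[
\Big|\int_Fh\,\phi^*S-\int_Fh\,\phi^*[L_q]\Big|\leq Ck\rho^{\eps-\eps'}\max_F|h|,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
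Take unitary coordinates with $\ell_q=z$. For $|w|>\rho$, the slice $S_w$ is a probability measure on $\{|z|\leq2|w|^{1-\eps'}\}$. The canonical potential $u(z,w)=\int\log|z-\zeta|\,dS_w(\zeta)$ is psh and $dd^cu=S$ there \cite[\S2]{DDS}. Near $F$, define
\[
\psi=(\log|z|-(1-\eps)\log|w|)\circ\phi,\qquad\psi_S=(u-(1-\eps)\log|w|)\circ\phi .
\]
Where $\psi\geq-2$, both functions are harmonic and $|\psi_S-\psi|\leq\tau$, with $\tau=O(\rho^{\eps-\eps'})$.

The set $F\cap\{\psi<0\}$ is open in $\C$, because $\psi<0$ implies $\phi\in V_q$. Choose a regular value $t\in(-1,0)$ of $\psi$. Then $Y=F\cap\{\psi<t\}$ is a smoothly bounded open set, and it carries the restrictions to $F$ of both measures. The Green potential of $\phi^*[L_q]$ in $Y$ is $\psi-t$. Let $\chi$ be that of $\phi^*S$. The function $\chi-(\psi_S-t)$ is harmonic and bounded by $\tau$ on $\partial Y$, hence in $Y$. So $|\chi+1|\leq2\tau$ on $\{\psi=t-1\}$. The maximum principle gives
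\[
|\chi-(\psi-t)|\leq2\tau|\psi-t|\quad\text{on } F\cap\{t-1\leq\psi\leq t\}.
\]
Therefore $|d^c\chi-d^c\psi|\leq2\tau\,d^c\psi$ as measures on $\partial Y$. By Green's formula the two integrals in the statement are $\int_{\partial Y}h\,d^c\chi$ and $\int_{\partial Y}h\,d^c\psi$, and $\int_{\partial Y}d^c\psi=k$.
\end{proof}

\subsection{The class $\mathcal G$ and its action on cusps}

A map $f\in\mathcal G$ of degree $D$ is written
\[
f=HP+Q .
\]
Here $H$ is a homogeneous polynomial of degree $d\geq1$, $P:\C^2\to\C^2$ is homogeneous of degree $d'=D-d\geq1$ and vanishes only at $0$, and $\deg Q<D$. In addition, there are $\kappa>1$ and $R_*\geq2$ such that
\[
\|f(x)\|\geq\kappa^2\|x\|\quad\text{on }U_{R_*}.
\]
The map $f_\infty$ is induced by $P$, and $I$ is the zero set of $H$ in $L_\infty$. Let $\iota$ be the divisor of $H$, seen as a measure of mass $d$. For $q\in L_\infty$, define integers $d_{p,q}$ and a set $Z(q)$ by
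\[
\sum_pd_{p,q}\,\delta_p=\iota+f_\infty^*\delta_q,\qquad Z(q)=\{p:\ d_{p,q}>0\}=I\cup f_\infty^{-1}(q).
\]
This measure is the divisor of $H\cdot(\ell_q\circ P)$. Thus $\sum_pd_{p,q}=D$, and $d_{p,q}$ is the intersection multiplicity at $p$ of $L_\infty$ with the curve $\ell_q\circ f=0$. Let $s(q)$ be the least distance between two distinct points of $Z(q)$, with $s(q)=1$ if there is only one point. We fix
\[
\eps=\frac1{2D+1},\qquad\eps'=\frac1{2D}.
\]

\begin{proposition}\label{cusp}
If $R_*$ is large enough, then for every $q\in L_\infty$
\[
U_{R_*}\cap f^{-1}(V_q)\subset\bigcup_{p\in Z(q)}V'_p .
\]
\end{proposition}

\begin{proof}
Let $x$ be outside the union, with $t=\|x\|$ large. Factoring $H$ and $\ell_q\circ P$ into linear forms gives $|H(x)|\gtrsim t^{d(1-\eps')}$ and $|\ell_q(P(x))|\gtrsim t^{d'(1-\eps')}$, uniformly in $q$. The product is $\gtrsim t^{D-1/2}$, whereas $Q(x)=O(t^{D-1})$. Hence
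\[
|\ell_q(f(x))|\asymp|H(x)|\,|\ell_q(P(x))|,\qquad\|f(x)\|\asymp|H(x)|\,t^{d'}\gtrsim t^{D-1/2}.
\]
It follows that
\[
\dist(\pi f(x),q)\,\|f(x)\|^\eps\gtrsim t^{\eps(D-1/2)-\eps'(D-1)}=t^{\eps\eps'}.
\]
So $f(x)\notin V_q$ for large $t$.
\end{proof}

From now on $R_*$ satisfies this proposition.

\subsection{Words, potential of the Green current at infinity}

A \emph{word of length $n$} is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $L_\infty$ with $\gamma_i\in Z(\gamma_{i+1})$. Its degree is $\deg\gamma=\prod_{i<n}d_{\gamma_i,\gamma_{i+1}}$. We write $\gamma|j=(\gamma_0,\dots,\gamma_j)$. The weights $D^{-n}\deg\gamma$ define a probability on the words of length $n$ ending at a given point $q$. In particular there are at most $D^n$ such words. By induction, the law of their first letter is
\[
\lambda^q_n=\sum_{i<n}D^{-i-1}(f_\infty^i)^*\iota+D^{-n}(f_\infty^n)^*\delta_q .
\]
Put $\theta=d'/D<1$ and
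\[
\lambda=\sum_{p\in E}\lambda_p\delta_p=\sum_{i\geq0}D^{-i-1}(f_\infty^i)^*\iota .
\]
This is the probability measure of \cite[\S2.3]{Vi}. It satisfies
\begin{equation}\label{doeblin}
\|\lambda_n^q-\lambda\|\leq2\theta^n,\qquad\sum_{q\in E}d_{p,q}\lambda_q=D\lambda_p .
\end{equation}
The \emph{depth} $k(q)$ of $q\in E$ is the least $k$ with $f_\infty^k(q)\in I$. The formula for $\lambda$ gives $\lambda_q\geq D^{-k(q)-1}$ and $\lambda\{q:k(q)\geq j\}\leq\theta^j$. Hence
\begin{equation}\label{entropy}
\sum_{q\in E}\lambda_q\,k(q)<\infty,\qquad\sum_{q\in E}\lambda_q\log\frac1{\lambda_q}<\infty .
\end{equation}

The Green function is $G=\lim D^{-n}\log^+\|f^n\|$. The Green current is $T=dd^cG$, and $f^*T=DT$ (see \cite{Si}). The functions $g_n=D^{-n}\log\|f^n\|-\log\|x\|$ extend to $\pi^*\omega$-psh functions on $N_{R_*}$, and $g_{n+1}\leq g_n+CD^{-n}$. Their limit $g$ is bounded above and equals $G-\log\|x\|$ on $U_{R_*}$. On $N_{R_*}$ we have $T=\pi^*\omega+dd^cg$. We need the following form of \cite[Proposition 2.8]{Vi}.

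\begin{lemma}\label{potential}
For $\zeta\in L_\infty$ we have $g(\zeta)=\int\log\dist(\zeta,q)\,d\lambda(q)+O(1)$. In particular $g$ is finite almost everywhere on $L_\infty$.
\end{lemma}

\begin{proof}
The part of degree $D^n$ of $f^n$ is the $n$-th iterate of $HP$. So $g=\sum_jD^{-j-1}g_1\circ f_\infty^j$ on $L_\infty$, and $g_1(\zeta)=\int\log\dist(\zeta,\cdot)\,d\iota+O(1)$. Factoring $\ell_q\circ P$ gives
\[
\log\dist(f_\infty(\zeta),q)=\int\log\dist(\zeta,\cdot)\,d(f_\infty^*\delta_q)+O(1),
\]
uniformly in $\zeta$ and $q$. The same formula holds for $f_\infty^j$ with an error $O(jd'^j)$. It remains to sum over $j$.
\end{proof}

\section{Structure of the Green current near infinity}

If $E$ is a single point, there is one itinerary and nothing to decompose. In this section $f$ is any map of $\mathcal G$ for which $E$ has at least two points. We fix $a\in I$ and $b\in E\setminus\{f_\infty(a)\}$.

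\subsection{The subshift and its typical points}

Following \cite{Vi}, let $\Sigma$ be the set of $\alpha\in E^{\mathbb N}$ such that $\alpha_i\in Z(\alpha_{i+1})$ for all $i$, and let $\sigma$ be the shift. By \eqref{doeblin} and the relation $\sum_pd_{p,q}=D$, the formula
\[
\nu\{\alpha:\ \alpha|n=\gamma\}=\lambda_{\gamma_n}D^{-n}\deg\gamma
\]
defines a $\sigma$-invariant probability. Conditionally on $(\alpha_i)_{i\geq n+j}$, the word $(\alpha_n,\dots,\alpha_{n+j})$ is distributed according to the weights $D^{-j}\deg\gamma$. So $\nu$ is mixing, again by \eqref{doeblin}. Put
\[
W^s(\alpha)=\{x\in U_{R_*}:\ \dist(\pi f^n(x),\alpha_n)\to0\}.
\]
We call $\alpha$ \emph{typical} if $W^s(\alpha)$ has zero Lebesgue measure and if, for all large $n$, the interval $(n,n+\sqrt n]$ contains an index $i$ with $(\alpha_i,\alpha_{i+1})=(a,b)$.

\begin{lemma}\label{BC}
\begin{enumerate}
\item If $E_n\subset E$ and $\sum\lambda(E_n)=\infty$, then for $\nu$-almost every $\alpha$ we have $\alpha_n\in E_n$ infinitely often.
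\item Almost every $\alpha$ is typical.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{doeblin}, $\nu\{\alpha_n\in E_n,\ \alpha_{n+j}\in E_{n+j}\}\leq(\lambda(E_n)+2\theta^j)\lambda(E_{n+j})$. So the variance of $\#\{n\leq N:\alpha_n\in E_n\}$ is at most a constant times its mean. The mean tends to infinity, and Chebyshev's inequality concludes.

2. Let $k=k(b)$. For every $q$, the sequence $(a,b,f_\infty(b),\dots,f_\infty^k(b),q)$ is a word of length $k+2$. So the probability that none of $j$ consecutive indices $i$ satisfies $(\alpha_i,\alpha_{i+1})=(a,b)$ is at most $(1-D^{-k-2})^{\lfloor j/(k+2)\rfloor}$. For $j=\lfloor\sqrt n\rfloor$ this is summable in $n$.

Now fix $x\in U_{R_*}$ and two distinct points of $E$. Let $E_n$ consist of one of them which is farthest from $\pi f^n(x)$. Part 1 shows that $\nu\{\alpha:x\in W^s(\alpha)\}=0$. By Fubini's theorem, $W^s(\alpha)$ has measure zero for almost every $\alpha$.
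\end{proof}

\subsection{Pull-back along sets of words}

Let $R\geq R_*$. For a word $\gamma$ of length $n$, consider the closed subset of $U_R$
\[
K_\gamma=\{x\in U_R:\ f^i(x)\in V_{\gamma_i}\text{ for }0\leq i\leq n\}.
\]
By Proposition \ref{cusp}, $U_R\cap f^{-n}(V_q)$ is the union of the $K_\gamma$ over the words of length $n$ ending at $q$. Let $\Gamma$ be a non empty set of such words. Put $K_\Gamma=\bigcup_{\gamma\in\Gamma}K_\gamma$ and $\deg\Gamma=\sum_{\gamma\in\Gamma}\deg\gamma$. We say that $\Gamma$ is \emph{isolated in $U_R$} if $K_\Gamma$ is disjoint from $K_\gamma$ for every word $\gamma\notin\Gamma$ of length $n$ ending at $q$.

In this case $K_\Gamma$ is open and closed in $U_R\cap f^{-n}(V_q)$. So, if $f^n(K_\Gamma)\subset U_\rho$ and $S\in\VV(q,\rho)$, then
\[
\LL_\Gamma S=\frac1{\deg\Gamma}\,\mathbf 1_{K_\Gamma}\,(f^n)^*S
\]
is a vertical current on $U_R$. We write $\LL_\gamma$ when $\Gamma=\{\gamma\}$.

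Suppose that $\Gamma'$ is isolated in $U_\rho$ and that all its words begin with $q$. For the set $\Gamma\Gamma'$ of concatenated words, the definitions give
\begin{equation}\label{compose}
K_{\Gamma\Gamma'}=K_\Gamma\cap f^{-n}(K_{\Gamma'}),\qquad\LL_{\Gamma\Gamma'}=\LL_\Gamma\LL_{\Gamma'},
\end{equation}
where $K_{\Gamma'}$ and $\LL_{\Gamma'}$ are taken in $U_\rho$.

\begin{lemma}\label{mass}
Let $n\geq1$. The current $\LL_\Gamma S$ is supported in $\bigcup_{\gamma\in\Gamma}V'_{\gamma_0}$ and has slice mass $1$.
\end{lemma}

\begin{proof}
Let $x\in K_\gamma$ with $\gamma\in\Gamma$. By Proposition \ref{cusp}, $x\in V'_p$ for some $p\in Z(\gamma_1)$. The word $(p,\gamma_1,\dots,\gamma_n)$ belongs to $\Gamma$, since $\Gamma$ is isolated. This proves the first claim.

Increasing $R$ does not change the slice mass. For large $R$, each word of $\Gamma$ and each of its subwords is isolated on its own. Then $\LL_\Gamma S$ is a convex combination of the $\LL_\gamma S$, and by \eqref{compose} we may assume $\Gamma=\{(p,q)\}$. For $S=[L_q]$ the claim is the interpretation of $d_{p,q}$ as an intersection multiplicity. For general $S$, take a line $X\subset U_{2\rho'}$ not passing through $p$. Apply Lemma \ref{sweep} to $\phi=f|_X$, $F=X\cap K_\Gamma$ and $h=1$, and let $\rho'\to\infty$.
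\end{proof}

The next result is the counterpart for cusps of the convergence theorem of \cite{DDS}.

\begin{proposition}\label{convergence}
Let $\Gamma_k$, $k\geq1$, be isolated in $U_R$, with length $n_k$ and last letter $q_k$. Assume that $K_{\Gamma_k}$ decreases to a set $K$ of zero Lebesgue measure, and that $f^{n_k}(K_{\Gamma_k})\subset U_{2\rho_k}$ for large $k$, with $\rho_k\to\infty$. Let $(\Theta_j)$ be a sequence which, for each large $k$, eventually lies in $\LL_{\Gamma_k}\VV(q_k,\rho_k)$. Then $\Theta_j$ converges to a vertical current of slice mass $1$ supported in $K$. The limit is the same for all such sequences.
\end{proposition}

\begin{proof}
Let $X\simeq\C$ be an affine line in $U_R$ whose point at infinity is not the first letter of a word of $\Gamma_1$. The sets $F_k=X\cap K_{\Gamma_k}$ are compact. Assume that $X\cap K$ has zero area; this holds for almost every line in each direction. For large $j$, the slice $\mu_j$ of $\Theta_j$ by $X$ is a probability measure on $F_k$.

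Let $\zeta\in X\setminus K$. For large $k$, the function $h=\log|\cdot-\zeta|$ is harmonic near $F_k$ and bounded on $F_k$ independently of $k$. Apply Lemma \ref{sweep} to $\phi=f^{n_k}|_X$. The number of zeros is $\deg\Gamma_k$ by Lemma \ref{mass}, so
\[
\limsup_{i,j\to\infty}\Big|\int h\,d\mu_i-\int h\,d\mu_j\Big|=O(\rho_k^{\eps-\eps'}).
\]
Letting $k\to\infty$, we see that all limit values of $(\mu_j)$ have the same logarithmic potential outside $K$, hence almost everywhere. So $(\mu_j)$ converges. By Section \ref{vertical}, $(\Theta_j)$ converges. The limit is supported in $K$ and its slices have mass $1$. Interlacing two sequences proves the last claim.
\end{proof}

\subsection{Construction of the clusters}

A single word need not be isolated in a fixed $U_R$, because $s(q)$ can be arbitrarily small. We therefore group the words. Put $r_i=(\kappa^iR)^{-\eps}$. Two words $\gamma,\gamma'$ with the same length and the same last letter are \emph{neighbors} if $\dist(\gamma_i,\gamma'_i)\leq2r_i$ for all $i$. The \emph{cluster} $[\gamma]=[\gamma]_R$ is the set of words joined to $\gamma$ by a chain of neighbors. Since $f^i(U_R)\subset U_{\kappa^iR}$, every cluster is isolated in $U_R$.

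We must show that chains of neighbors do not drift far. For $\gamma$ of length $M$ and $n\leq M$, put
\[
[\gamma]^n=[(\gamma_n,\dots,\gamma_M)]_{\kappa^nR}.
\]
We keep the indices $n,\dots,M$ for its words, so the threshold at index $i$ is still $2r_i$. We call $n$ \emph{rigid} for $\gamma$ if all the words of $[\gamma]^n$ begin with $\gamma_n$. The index $M$ is always rigid.

Since $f_\infty(a)\neq b$, we can fix $\eta>0$ with the following property: if $\dist(q,b)<2\eta$, then $a$ is the only point of $Z(q)$ at distance less than $\eta$ from $a$. An index $n$ is a \emph{marker} of $\gamma$ if $\gamma_n=a$ and $\dist(\gamma_{n+1},b)<\eta$. Markers of $\alpha\in\Sigma$ are defined in the same way.

\begin{lemma}\label{rigid}
Let $n'$ be rigid for $\gamma$.
\begin{enumerate}
\item We have $[\gamma]=[\gamma|n']\,[\gamma]^{n'}$.
\item If $n\leq i\leq n'$ and $\gamma'\in[\gamma]^n$, then $\dist(\gamma'_i,\gamma_i)\leq2D^{n'-i}r_i$.
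\item If $n<n'$ is a marker and $2D^{n'-n}r_n<\eta$, then $n$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\leq n'$. Deleting the letters before $n'$ sends a chain in $[\gamma]^n$ to a chain in $[\gamma]^{n'}$. So the letter of index $n'$ equals $\gamma_{n'}$ throughout $[\gamma]^n$. For $n=0$, a chain starting from $\gamma$ thus splits into a chain in $[\gamma|n']$ and a chain in $[\gamma]^{n'}$. Conversely, the two halves of a word can be moved along chains one after the other. This proves 1.

The letters of index $i$ in $[\gamma]^n$ are first letters of words of length $n'-i$ ending at $\gamma_{n'}$. There are at most $D^{n'-i}$ of them, and they are connected to each other by steps of size at most $2r_i$. This proves 2.

In 3, part 2 shows that any $\gamma'\in[\gamma]^n$ satisfies $\dist(\gamma'_{n+1},b)<2\eta$ and $\dist(\gamma'_n,a)<\eta$. Hence $\gamma'_n=a$.
\end{proof}

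Let $\alpha$ be typical. Choose $n_0\geq9$ such that, for $n\geq n_0$, the interval $(n,n+\sqrt n]$ contains a marker of $\alpha$ and $2D^{3\sqrt n}\kappa^{-\eps n}<\eta$. This choice does not depend on $R$.

\begin{lemma}\label{markers}
Let $\gamma$ be a word of length $M$ with $\gamma_i=\alpha_i$ for $i\leq M-\sqrt M$. Every marker $n$ of $\alpha$ with $n_0\leq n\leq M-\sqrt M-1$ is rigid for $\gamma$. If $\gamma=\alpha|M$, this holds for $n_0\leq n\leq M$.
\end{lemma}

\begin{proof}
We use descending induction on $n$. By Lemma \ref{rigid}, it suffices to find a rigid index in $(n,n+3\sqrt n]$. If the next marker is in the stated range, it is such an index. Otherwise $M-\sqrt M-1<n+\sqrt n$. As $n\geq9$, this implies $M\leq n+3\sqrt n$, and we use the index $M$. The case $\gamma=\alpha|M$ is the same, $n=M$ being trivial.
\end{proof}

\subsection{Decomposition of the Green current}

\begin{theorem}\label{main}
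Let $f\in\mathcal G$ with $\#E\geq2$, and let $R\geq R_*$. To every typical $\alpha\in\Sigma$ is attached a vertical current $T_\alpha$ of slice mass $1$ on $U_R$, with the following properties.
\begin{enumerate}
\item For every sequence $S_n\in\VV(\alpha_n,\kappa^nR)$, we have $\LL_{[\alpha|n]}S_n\to T_\alpha$.
\item On $U_R$,
\[
T=\int_\Sigma T_\alpha\,d\nu(\alpha).
\]
\item The distance $\dist(\pi f^n(x),\alpha_n)$ tends to $0$ exponentially fast, uniformly for $x\in\supp T_\alpha$. Moreover $G=0$ on $\supp T_\alpha$.
\item Two currents $T_\alpha$ and $T_\beta$ are equal or have disjoint supports in $U_R$.
\item Given $\alpha$ and $n$, if $R$ is large enough then $f^i(\supp T_\alpha)\subset V_{\alpha_i}$ for all $i\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n_1<n_2<\cdots$ be the markers of $\alpha$ larger than $n_0$. Put $\Gamma_k=[\alpha|n_k]$ and $\rho_k=\kappa^{n_k}R$. By Lemmas \ref{rigid} and \ref{markers} and by \eqref{compose}, the sets $K_{\Gamma_k}$ decrease. Let $K(\alpha)$ be their intersection. For $i\geq n_0$, choose $n_k\in(i,i+\sqrt i]$ and apply Lemma \ref{rigid}(2) to $\alpha|n_k$. We get
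\begin{equation}\label{shadow}
\dist(\pi f^i(x),\alpha_i)\leq3D^{\sqrt i}\,r_i\qquad\text{for }x\in K(\alpha).
\end{equation}
So $K(\alpha)\subset W^s(\alpha)$ has measure zero. Also $f^{n_k}(U_R)\subset U_{2\rho_k}$ for large $k$.

For each $M$, let $\gamma^M$ be any word of length $M$ which agrees with $\alpha$ at the indices $i\leq M-\sqrt M$, and let $S_M\in\VV(\gamma^M_M,\kappa^MR)$. For fixed $k$ and large $M$, the index $n_k$ is rigid for $\gamma^M$. By Lemma \ref{rigid}(1), \eqref{compose} and Lemma \ref{mass}, the current $\LL_{[\gamma^M]}S_M$ then lies in $\LL_{\Gamma_k}\VV(a,\rho_k)$. Proposition \ref{convergence} gives a current $T_\alpha$ supported in $K(\alpha)$, independent of all these choices, such that
\begin{equation}\label{strong}
\LL_{[\gamma^M]}S_M\to T_\alpha .
\end{equation}
This proves 1. It also shows that $\alpha\mapsto T_\alpha$ is measurable.

We turn to 2. Fix a test form $\varphi$ on $U_R$. For a word $\gamma$ of length $M$, put $J(\gamma)=\langle\LL_{[\gamma]}[L_{\gamma_M}],\varphi\rangle$. These numbers are bounded by a constant $C$. Summing over clusters gives, for every $q\in L_\infty$,
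\[
\langle D^{-M}(f^M)^*[L_q],\varphi\rangle=\sum_{\gamma_M=q}D^{-M}\deg\gamma\;J(\gamma).
\]
Let $n=\lfloor M-\sqrt M\rfloor$. Let $e_M(\alpha)$ be the supremum of $|J(\gamma)-\langle T_\alpha,\varphi\rangle|$ over the words $\gamma$ of length $M$ with $\gamma|n=\alpha|n$. The functions $e_M$ are uniformly bounded, and they tend to $0$ almost everywhere by \eqref{strong}. In the sum above, the words with a given prefix $\gamma|n$ have total weight $D^{-n}\deg(\gamma|n)\,\lambda^q_{M-n}(\{\gamma_n\})$. By \eqref{doeblin}, this law differs in mass from the law of $\alpha|n$ by at most $2\theta^{M-n}$. Hence
\[
\Big|\langle D^{-M}(f^M)^*[L_q],\varphi\rangle-\int\langle T_\alpha,\varphi\rangle\,d\nu\Big|\leq\int e_M\,d\nu+2C\theta^{M-n}.
\]
We have proved that
\begin{equation}\label{lines}
D^{-M}(f^M)^*[L_q]\to\int T_\alpha\,d\nu\quad\text{on }U_R,\text{ uniformly in }q.
\end{equation}
Now $\int[L_q]\,\omega(q)=dd^c\log\|x\|$, and $D^{-M}dd^c\log\|f^M\|\to T$ on $U_R$. Integrating \eqref{lines} in $q$ gives 2.

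The first part of 3 is \eqref{shadow}. On $V_a$ we have $\|f(x)\|\lesssim\|x\|^{D-\eps}$. If $x\in K(\alpha)$, then $f^{n_k}(x)\in V_a$ for all $k$. So $G(x)\leq(1-\eps/D)G(x)$, that is $G(x)=0$.

For 4, let $x\in K(\alpha)\cap K(\beta)$. By \eqref{shadow}, $\dist(\alpha_i,\beta_i)\to0$. By the choice of $\eta$, every large $n$ with $(\alpha_n,\alpha_{n+1})=(a,b)$ is then also a marker of $\beta$. The clusters $[\alpha|n]$ and $[\beta|n]$ have the same last letter, and $x\in K_{[\alpha|n]}\cap K_{[\beta|n]}$. So they coincide for infinitely many $n$, and $T_\alpha=T_\beta$ by 1.

For 5, fix $n_k\geq n$. When $R$ is large, $\Gamma_k$ is the single word $\alpha|n_k$.
\end{proof}

Let $\mathcal C$ be the critical set of $f_\infty$, and put
\[
\mathcal K_\alpha=\{x\in U_R:\ f^n(x)\in V_{\alpha_n}\text{ for all }n\geq0\}.
\]
Clearly $f(\mathcal K_\alpha)\subset\mathcal K_{\sigma(\alpha)}$.

\begin{corollary}\label{uniform}
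Assume that no point of $I\cup\mathcal C$ is an accumulation point of $E$. For large $R$, the sets $\mathcal K_\alpha$ are pairwise disjoint. For all but countably many $\alpha$, and for all $S_n\in\VV(\alpha_n,\kappa^nR)$,
\[
\LL_{(\alpha_0,\alpha_1)}\cdots\LL_{(\alpha_{n-1},\alpha_n)}S_n\to T_\alpha,
\]
where $T_\alpha$ is supported in $\mathcal K_\alpha$ and independent of $(S_n)$. We have $T=\int T_\alpha\,d\nu$ on $U_R$.
\end{corollary}

\begin{proof}
A common limit of two sequences of distinct points $p_j,p'_j\in Z(q_j)$, with $q_j\in E$, lies in $I\cup\mathcal C$ and is an accumulation point of $E$. So $\inf_Es>0$, and we take $2R^{-\eps}<\inf_Es$. Looking at the last index where two neighbors differ, we see that a word ending in $E$ is alone in its cluster.

Let $x\in\mathcal K_\alpha\cap\mathcal K_\beta$. Since every point of $E$ has finite depth, $\alpha_n\in I$ for infinitely many $n$. For such $n$, both $\alpha_n$ and $\beta_n$ lie in $Z(\beta_{n+1})$, at distance at most $2R^{-\eps}$, so they are equal. Then $\alpha|n$ and $\beta|n$ are neighbors, hence equal. Thus the $\mathcal K_\alpha$ are disjoint, and only countably many have positive measure. For the others we apply Proposition \ref{convergence} with $\Gamma_k=\{\alpha|k\}$ and $\rho_k=\kappa^kR$. The last formula is Theorem \ref{main}(2).
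\end{proof}

\noindent\emph{Remark.} If $f_\infty$ is hyperbolic and $I$ lies in its Fatou set, then $E$ accumulates only on the Julia set. The corollary then applies, whether or not points of $I$ are periodic. In \cite{Vi} the currents $S_n$ are vertical in bidisks rather than in cusps. This gives the same limits. Indeed, under the hypotheses of \cite{Vi} there are infinitely many steps with $\alpha_{n+1}\neq f_\infty(\alpha_n)$, and such a step pulls a bidisk back into $\{|H(x)|\lesssim\|x\|^{d-1}\}$, hence into $V'_{\alpha_n}$.

\subsection{Exact decompositions}

By Theorem \ref{main}(5), the pieces follow their itineraries up to any given time, provided $R$ is large. We now determine when pieces can follow their itineraries at all times. The definition below is deliberately weak, and it refers neither to cusps nor to pull-backs.

\begin{definition}\label{defexact}
An \emph{exact decomposition} of $T$ is a measurable family of radii $R(\alpha)$ and of vertical currents $T^\circ_\alpha$ of slice mass $1$ on $U_{R(\alpha)}$, defined for $\nu$-almost every $\alpha$, such that:
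\begin{itemize}
\item[(a)] for all $n\geq0$, the only limit point of $f^n(\supp T^\circ_\alpha)$ on $L_\infty$ is $\alpha_n$;
\item[(b)] for all $R$, we have $\int_{\{R(\alpha)\leq R\}}T^\circ_\alpha\,d\nu\leq T$ on $U_R$.
\end{itemize}
\end{definition}

The difference between the two sides of (b) is positive and closed. Almost all its slices have mass at most $\nu\{R(\alpha)>R\}$, which tends to $0$. If $R(\alpha)$ is bounded, as in \cite{Vi} and in Corollary \ref{uniform}, then (b) is an equality for large $R$.

\begin{theorem}\label{exact}
Let $f\in\mathcal G$ with $\#E\geq2$. Then $T$ has an exact decomposition if and only if \eqref{star} holds. In this case one can take
\[
T^\circ_\alpha=\lim_{n\to\infty}\LL_{(\alpha_0,\alpha_1)}\cdots\LL_{(\alpha_{n-1},\alpha_n)}S_n,
\]
for any sequence $S_n\in\VV(\alpha_n,R(\alpha))$. The limit does not depend on $(S_n)$, and $f^n(\supp T^\circ_\alpha)\subset V_{\alpha_n}$ for all $n$.
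\end{theorem}

\begin{proof}[Proof of sufficiency]
If $E=I$, Corollary \ref{uniform} applies. Otherwise fix $c\in E\setminus I$. Far out in $V_c$ we have $\|f(x)\|\asymp\|x\|^D$. So there is $R^*\geq R_*$ such that $\|f(x)\|\geq\kappa\|x\|^{3/2}$ on $V_c\cap U_{R^*}$. Given $\alpha$ and $R\geq R^*$, put $R_0=R$ and
\[
R_{n+1}=R_n^{3/2}\ \text{ if }\alpha_n=c,\qquad R_{n+1}=\kappa R_n\ \text{ otherwise}.
\]
For $t\geq1$ we have
\begin{equation}\label{growth}
f(V_{\alpha_n}\cap U_{tR_n})\subset U_{\kappa tR_{n+1}} .
\end{equation}
By the ergodic theorem, $\liminf\frac1n\log\log R_n\geq\lambda_c\log\frac32>0$ for almost every $\alpha$. Each $\alpha_n$ has law $\lambda$, so \eqref{star} and the Borel--Cantelli lemma give $\log\log(e/s(\alpha_n))=o(n)$ for almost every $\alpha$. Hence, almost surely,
\begin{equation}\label{separated}
2R_n^{-\eps}<s(\alpha_{n+1})
\end{equation}
for all large $n$. Increasing $R$ makes this true for all $n$. Let $R(\alpha)$ be the least integer $R\geq R^*$ for which it is, and use this value of $R$.

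Each word $(\alpha_k,\dots,\alpha_n)$ is isolated in $U_{R_k}$. Indeed, suppose that a point of $U_{R_k}$ follows the cusps of both this word and another word with the same last letter. Let $i$ be the last index at which they differ. By \eqref{growth}, two distinct points of $Z(\alpha_{i+1})$ are at distance at most $2R_i^{-\eps}$, which contradicts \eqref{separated}.

For typical $\alpha$, the sets $K_{\alpha|k}$ decrease to a subset of $W^s(\alpha)$, which has measure zero. By \eqref{compose} and \eqref{growth}, Proposition \ref{convergence} applies with $\Gamma_k=\{\alpha|k\}$ and $\rho_k=R_k$. It gives the limit $T^\circ_\alpha$ and the assertion on its support, hence (a). Finally, for any $R\geq R^*$ we have on $U_R$
\[
\int_{\{R(\alpha)\leq R\}}\LL_{\alpha|n}[L_{\alpha_n}]\,d\nu\leq\sum_{q\in E}\lambda_q\,D^{-n}(f^n)^*[L_q].
\]
The right hand side tends to $T$ by \eqref{lines}. This gives (b).
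\end{proof}

For the converse, we show that two closed currents below $T$ on a large domain cannot have ends which are distinct and very close.

\begin{lemma}\label{repel}
There is a constant $C$, depending only on $f$, with the following property. Let $R\geq R_*$ and let $p\neq p'$ be in $E$. Let $A$ and $A'$ be integrals of measurable families of vertical currents on $U_R$, with single end $p$ and $p'$ respectively. Let $m$ and $m'$ be the integrals of their slice masses. If $A\leq T$ and $A'\leq T$, then
\[
mm'\log\frac1{\dist(p,p')}\leq\log R+C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: slices.} By Lemma \ref{potential}, we can fix $o\in L_\infty\setminus E$ with $g(o)>-\infty$. Take unitary coordinates with $o=[1:0:0]$, and consider the holomorphic map
\[
\Phi:\PP^1\times\{|v|<1/R\}\to N_R,\qquad\Phi([Z:W],v)=[Z:W:vW].
\]
The map $\pi\circ\Phi$ is the first projection. The fiber over $v\neq0$ is sent to the line $w=1/v$, the fiber over $0$ is sent to $L_\infty$, and $\Phi(o,v)=o$.

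The currents $A$ and $A'$ have finite mass near $L_\infty$. By the Skoda--El Mir theorem \cite[III.2]{Dem}, their trivial extensions to $N_R$ are closed; they are still dominated by $T$. Let $B$ be one of $A$, $A'$, $T-A$, $T-A'$, $T$. On the product of $\PP^1$ with a disk we have $H^1(\mathcal O)=0$ and $H^2=\mathbb R\omega$. So
\[
\Phi^*B=m_B\,\omega+dd^c\varphi_B
\]
with $\varphi_B$ quasi-psh. We choose the potentials so that
\[
\varphi_T=g\circ\Phi=\varphi_A+\varphi_{T-A}=\varphi_{A'}+\varphi_{T-A'}.
\]
They are all finite at the points $(o,v)$. Hence the slices $B_v=m_B\omega+dd^c\varphi_B(\cdot,v)$ are defined for every $v$, have no atom at $o$, and satisfy $B_v\leq T_v$.

We claim that $A_0=m\delta_p$. As $r$ decreases to $0$, the mean of $\varphi_A(\zeta,v)$ over $|v|<r$ decreases to $\varphi_A(\zeta,0)$. So the mean of $A_v$ tends to $A_0$. By the slicing formula, this mean is also the integral of the corresponding means for the vertical currents which make up $A$. The slices of each of these have constant mass and concentrate at $p$ as $v\to0$. The claim follows by dominated convergence. Likewise $A'_0=m'\delta_{p'}$.

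\emph{Step 2: the pairing.} For two such currents $B,B'$, put
\[
M_B(v)=\int\varphi_B(\cdot,v)\,\omega,\qquad
\mathcal E_{B,B'}(v)=\iint\log\dist(\zeta,\zeta')\,dB_v(\zeta)\,dB'_v(\zeta').
\]
Since $\int\log\dist(\zeta,\cdot)\,\omega=-1/2$, we have
\begin{equation}\label{riesz}
\varphi_B(\zeta,v)=\int\log\dist(\zeta,\cdot)\,dB_v+\frac{m_B}2+M_B(v).
\end{equation}
Define $\Psi_{B,B'}(v)=\int\varphi_B(\cdot,v)\,dB'_v+m_BM_{B'}(v)$; this is the weight of Deligne's pairing. By \eqref{riesz},
\begin{equation}\label{pairing}
\Psi_{B,B'}=\mathcal E_{B,B'}+m_{B'}M_B+m_BM_{B'}+\tfrac12m_Bm_{B'} .
\end{equation}
So $\Psi$ is symmetric and additive in each argument.

The functions $M_B$ and $\Psi_{B,B'}$ are subharmonic or identically $-\infty$. For smooth potentials this is clear: their $dd^c$ are the direct images on the disk of the positive forms $\Phi^*B\wedge\omega$ and $\Phi^*B\wedge\Phi^*B'$. In general, over a slightly smaller disk, $\varphi_B$ is a decreasing limit of smooth $m_B\omega$-psh functions, obtained by convolution over $GL_2(\C)$ and over translations in $v$. We pass to the decreasing limit first in $\varphi_B$, with the second potential smooth, and then in $\varphi_{B'}$, using the symmetry.

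\emph{Step 3: the estimate.} For $v\neq0$ and $\zeta\neq o$ we have
\[
\varphi_T(\zeta,v)=G(\Phi(\zeta,v))+\log|v|+\log\dist(\zeta,o).
\]
By Theorem \ref{main}, $G$ vanishes almost everywhere for the trace measure of $T$. So $G\circ\Phi$ vanishes $T_v$-almost everywhere for almost every $v$. Integrating against $T_v$ and using \eqref{riesz} at $\zeta=o$, we find
\[
\Psi_{T,T}(v)=\log|v|+g(o)-\tfrac12
\]
for almost every $v$, hence for every $v$ by subharmonicity.

Now $\Psi_{T,T}=\Psi_{A,A'}+\Psi_{A,T-A'}+\Psi_{T-A,T}$ is a sum of subharmonic functions. So the Riesz measure of $\Psi_{A,A'}$ is carried by $\{0\}$. But $\Psi_{A,A'}(0)$ is finite, by Step 1 and because $p\neq p'$. Thus $\Psi_{A,A'}$ is harmonic, and $\mathcal E_{A,A'}$ is superharmonic by \eqref{pairing}. The kernel $\log\dist$ is nonpositive and $g$ is bounded above, so
\[
\mathcal E_{A,A'}(v)\geq\mathcal E_{T,T}(v)=\log|v|+g(o)-1-2M_T(v)\geq\log|v|-C .
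\]
The minimum principle on $|v|\leq1/(2R)$ gives
\[
mm'\log\dist(p,p')=\mathcal E_{A,A'}(0)\geq-\log(2R)-C,
\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{exact}]
Consider an exact decomposition. Fix $R\geq R_*$ such that $\Lambda=\{R(\alpha)\leq R\}$ has positive measure. Put
\[
\nu_{n,p}=\nu(\Lambda\cap\{\alpha_n=p\}),\qquad E_n=\{p\in E:\ \nu_{n,p}<2^{-n}\lambda_p\}.
\]
Then $\sum_n\nu(\Lambda\cap\{\alpha_n\in E_n\})\leq2$. So for almost every $\alpha\in\Lambda$ we have $\alpha_n\in E_n$ only finitely often. By Lemma \ref{BC}, $\sum\lambda(E_n)<\infty$. If $n(p)$ is the number of $n\geq0$ with $p\in E_n$, this reads
\begin{equation}\label{poor}
\sum_{p\in E}\lambda_p\,n(p)<\infty .
\end{equation}

Choose $\rho_n=\exp(CD^n)\geq R$ such that $f^{-n}(U_{\rho_n})\subset U_R$. Since $f$ is proper, the current $B_{\alpha,n}=D^{-n}(f^n)_*T^\circ_\alpha$ is positive and closed on $U_{\rho_n}$ for $\alpha\in\Lambda$. By (a), it is vertical with single end $\alpha_n$. On $f^{-n}(U_{\rho_n})$ we have $T^\circ_\alpha\leq D^n(f^n)^*B_{\alpha,n}$. Slice this inequality by a line $X\subset U_{\rho_n}$ whose point at infinity is not in $E$, and apply \eqref{degree} to $\phi=f^n|_X$. As $\deg(\pi\circ\phi)\leq D^n$, we obtain $m(B_{\alpha,n})\geq D^{-2n}$.

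The topological degree of $f$ is at most $D^2$, so $f_*T=D^{-1}f_*f^*T\leq DT$. By (b),
\[
\int_{\Lambda\cap\{\alpha_n=p\}}B_{\alpha,n}\,d\nu\leq D^{-n}(f^n)_*T\leq T\quad\text{on }U_{\rho_n}.
\]
Lemma \ref{repel} now gives, for all $n$ and all $p\neq p'$ in $E$,
\begin{equation}\label{key}
\nu_{n,p}\,\nu_{n,p'}\log\frac1{\dist(p,p')}\leq CD^{5n}.
\end{equation}

Let $q\in E$ with $s(q)<1$, and let $p,p'\in Z(q)$ be at distance $s(q)$. By \eqref{doeblin}, $\lambda_p$ and $\lambda_{p'}$ are at least $\lambda_q/D$. There is $n\leq n(p)+n(p')$ such that neither $p$ nor $p'$ is in $E_n$. For this $n$, \eqref{key} gives $\log(1/s(q))\leq C(4D^5)^n\lambda_q^{-2}$. Therefore, with a new constant,
\[
\log\log\frac e{s(q)}\leq C+2\log\frac1{\lambda_q}+C\sum_{p}d_{p,q}\,n(p).
\]
Multiply by $\lambda_q$ and sum over $q$. The first two terms give finite sums by \eqref{entropy}. By \eqref{doeblin}, the last one gives $CD\sum_p\lambda_pn(p)$, which is finite by \eqref{poor}.
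\end{proof}

\subsection{Criteria and examples}

Condition \eqref{star} depends only on the homogeneous part $HP$ of $f$. Put $\mathcal S=f_\infty(I\cup\mathcal C)$. The second criterion below is analogous to the condition of Bedford and Diller for birational maps \cite{BD}. Heights were used by Jonsson and Reschke \cite{JR} to verify that condition over number fields.

\begin{proposition}\label{criteria}
Condition \eqref{star} holds in each of the following cases.
\begin{enumerate}
\item In some coordinate on $L_\infty$, the map $f_\infty$ and the points of $I$ are defined over $\overline{\mathbb Q}$.
\item The function $g$ is finite on $\mathcal S$.
\end{enumerate}
If $d'$ and the multiplicities of the zeros of $H$ are fixed, the second case occurs for all $(H,P)$ outside a locally pluripolar set.
\end{proposition}

\begin{proof}
1. The Weil height satisfies $h(f_\infty(p))\geq h(p)-C$. So, if $q$ has depth $k$, the points of $Z(q)$ have height $O(k+1)$ and degree $O(d'^k)$ over $\mathbb Q$. Liouville's inequality \cite[\S1.5]{BG} bounds $\log(1/\dist(p,p'))$, for distinct points $p,p'$ defined over a field of degree $N$, by $N(h(p)+h(p')+C)$. Hence $\log\log(e/s(q))=O(k+1)$, and \eqref{entropy} concludes.

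2. We have $s(q)\gtrsim\dist(q,\mathcal S)$. Indeed, if $p\in f_\infty^{-1}(q)$ and $p'\in I$, then $\dist(q,f_\infty(p'))\lesssim\dist(p,p')$. If $p\neq p'$ are two preimages of $q$, a shortest arc between them is mapped to a loop of length $\lesssim\dist(p,p')$ with a lift which is not closed. This loop cannot lie in a disk free of critical values. By Lemma \ref{potential}, the hypothesis therefore gives $\sum\lambda_q\log(1/s(q))<\infty$.

For the last claim, restrict to the connected Zariski open set of parameters where the critical points of $f_\infty$ are simple. Locally we can write $H\cdot\mathrm{Jac}\,P=\prod_i\det(x_i,\cdot)$, with vectors $x_i$ depending holomorphically on the parameters. The function
\[
\widehat G(x)=\lim D^{-n}\log\|(HP)^{\circ n}(x)\|=g(\pi(x))+\log\|x\|
\]
is psh jointly in $x$ and the parameters. By homogeneity, $\sum_i\widehat G(P(x_i))$ does not depend on the factorization. It is thus psh on the parameter space, or identically $-\infty$, and it is finite exactly in case 2. It remains to give one such parameter. Take $I$ in the circle $|u|=1/2$, where $u=z/w$. Take $f_\infty$ close to $u^{d'}$ if $d'\geq2$, and $f_\infty(u)=u/2$ if $d'=1$. The forward orbit of $\mathcal S$ stays away from $I$, so $g=\sum_jD^{-j-1}g_1\circ f_\infty^j$ is finite on $\mathcal S$.
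\end{proof}

\noindent\emph{Example 1.} Suppose that $H$ has simple zeros and that $g$ is finite on $\mathcal S$, as is the case for almost every $(H,P)$. Then $\mathcal S\cap E=\varnothing$, so all words ending in $E$ have degree $1$. In unitary coordinates with $\ell_{\alpha_0}=z$, the current $\LL_{\alpha|n}[L_{\alpha_n}]$ is a divisor of slice mass $1$ in $V_{\alpha_0}$. Over $|w|>R(\alpha)$ it is therefore a holomorphic graph. By Montel's theorem so is $T^\circ_\alpha$. Thus the pieces are disks transverse to $L_\infty$, as in \cite{BJ}.

\medskip
\noindent\emph{Example 2.} Rotations of an invariant line are a known source of irregular Green functions \cite{Fa,DG,Bu}. We put one in the first example of \cite{Vi}. For irrational $t$, let
\[
f(z,w)=3\big(e^{2i\pi t}z(z-w)+z,\ w(z-w)\big).
\]
Its components satisfy $wf_1-e^{2i\pi t}zf_2=3zw$. If $|z-w|\leq\|x\|/2$, then $|zw|\geq\frac38\|x\|^2$, so $\|f(x)\|\geq\frac98\|x\|$. Elsewhere $f$ grows quadratically. Hence $f\in\mathcal G$.

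In the coordinate $u=z/w$, the set $E$ consists of the points $p_n=e^{-2i\pi nt}$, $n\geq0$. We have $\lambda_{p_n}=2^{-n-1}$ and $Z(p_n)=\{p_0,p_{n+1}\}$. So $T$ has an exact decomposition if and only if
\[
\sum_{n\geq1}2^{-n}\log\log\frac e{|\sin\pi nt|}<\infty .
\]
Let $q_k$ be the denominators of the convergents of $t$. If $\log\log q_{k+1}\geq2^{q_k}$ for infinitely many $k$, the series diverges and there is no exact decomposition.

If instead $\log q_{k+1}\asymp3^{q_k}$, the $n$-th term is $O(n2^{-n})$ and an exact decomposition exists. However, $R(\alpha)$ cannot be bounded. Otherwise Lemma \ref{repel}, applied to the integrals of $T^\circ_\alpha$ over $\{\alpha_0=p_0\}$ and $\{\alpha_0=p_n\}$, would bound $2^{-n}\log(1/|\sin\pi nt|)$. This fails along $n=q_k$. So the dependence of the radius on $\alpha$ in Definition \ref{defexact} is needed for Theorem \ref{exact}.

\medskip
\noindent\emph{Example 3.} Fix any rational map $f_\infty$ of degree at least $2$, for instance $u\mapsto u^2$, with Julia set $J_\infty$. Every point of $L_\infty$ is an indeterminacy point of some $f\in\mathcal G$ inducing $f_\infty$ \cite[Proposition 2.4]{Vi}. We claim that, for $p$ in a residual subset of $J_\infty$, no such map with $p\in I$ has an exact decomposition.

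Let $p_0$ be a repelling point of period $k$, and let $p\neq p_0$ be close to it. Let $p'\neq p$ be the image of $p$ by the inverse branch of $f_\infty^k$ which fixes $p_0$. If $p\in I$, then $q=f_\infty(p')$ has depth at most $k-1$, and $p,p'\in Z(q)$. So the sum in \eqref{star} is at least $D^{-k}\log\log(e/\dist(p,p'))$, which tends to infinity as $p\to p_0$. Repelling points are dense in $J_\infty$, which has no isolated point. Hence, for all integers $D$ and $N$, the sum exceeds $N$ for $p$ in a dense open subset of $J_\infty$. Baire's theorem and Theorem \ref{exact} prove the claim. Theorem \ref{main} still applies to all these maps.

\end{document}
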